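# The quantum stochastic Lie–Trotter formula for holomorphic cocycles: a counterexample to Lindsay's conjecture and a sharp replacement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lindsay proved a Lie–Trotter product formula for quantum stochastic cocycles with bounded generators, and conjectured that it extends to all holomorphic cocycles. We prove the extension, in a stronger topology, under a non-degeneracy condition on the shared noise. We also prove it for two unitary groups driven by the same Brownian motion, when the sum of their generators is self-adjoint. The unrestricted conjecture is false, even for unitary cocycles with one-dimensional noise, and the counterexample shows that our non-degeneracy condition is sharp. For bounded generators we obtain strong convergence, at the optimal rate, with no isometry assumption.

## 1. Introduction

### 1.1 Setting

Fix Hilbert spaces $\mathfrak h$ and $\mathsf k$. Let $\mathcal F$ be the symmetric Fock space over $L^2(\mathbb R_+;\mathsf k)$, with vacuum $\Omega$, normalised exponential vectors $\varpi(g)$ and number operator $N$. Inner products are linear in the second variable. We write $u\Omega$ for $u\otimes\Omega$ and ampliate operators without comment.

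A *cocycle* is an adapted family of bounded operators on $\mathfrak h\otimes\mathcal F$ with $V_0=I$ and $V_{s+t}=V_s\sigma_s(V_t)$, where $\sigma$ is the time shift. Put $V_{r,t}=\sigma_r(V_{t-r})$.

A *form generator* is a quadruple $\Gamma=(\gamma,L,\tilde L,C)$. Here $\gamma$ is a closed sectorial form with dense domain $D\subset\mathfrak h$, the maps $L,\tilde L:D\to\mathsf k\otimes\mathfrak h$ are linear, $C\in B(\mathsf k\otimes\mathfrak h)$, and for some $\beta\in\mathbb R$,
$$\ell[u,\zeta]:=2\operatorname{Re}\gamma[u]+2\beta\|u\|^2-2\operatorname{Re}\langle\tilde Lu,\zeta\rangle+\|\zeta\|^2-\|Lu+C\zeta\|^2\ge0\tag{1}$$
for all $u\in D$ and $\zeta\in\mathsf k\otimes\mathfrak h$. Form generators parametrise the quasicontractive holomorphic cocycles $X^\Gamma$ of Lindsay and Sinha; see [1, §6], [2] and §2 below. Bounded generators correspond to *elementary* cocycles.

The *series product* $\Gamma_1\lhd\Gamma_2$ has domain $D=D_1\cap D_2$ and components
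$$\gamma(v,u)=\gamma_1(v,u)+\gamma_2(v,u)-\langle\tilde L_1v,L_2u\rangle,$$
$$L=L_1+C_1L_2,\qquad\tilde L=C_2^*\tilde L_1+\tilde L_2,\qquad C=C_1C_2.$$

Let $V^\nu=X^{\Gamma_\nu}$ for $\nu=1,2$, and let $\mathcal P$ be a partition of $[0,T]$ with mesh $|\mathcal P|$. The Trotter product $V^{\mathcal P}_{r,t}$ is the product of the operators $V^1_{a,b}V^2_{a,b}$ over the cells $[a,b]$ into which $\mathcal P$ cuts $[r,t]$, with earlier cells on the left.

### 1.2 Previous results

Write $X=X^{\Gamma_1\lhd\Gamma_2}$. For **bounded** generators, Lindsay [1, Theorem 3.5] proved that
$$(\mathrm{id}\otimes\varphi)(V^{\mathcal P}_{r,t}-X_{r,t})\to0\qquad(\varphi\in B(\mathcal F)_*)\tag{2}$$
in norm, uniformly in $0\le r\le t\le T$, as $|\mathcal P|\to0$. He deduced strong convergence on $\mathfrak h\otimes\mathcal F$ when $X$ is isometric and the $V^\nu$ are contractive. The series product also appears as a Lie–Trotter limit in Evans–Gough–James [3].

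**Lindsay's conjecture** [1, Conjecture 6.7] concerns all form generators with $D_1\cap D_2$ dense. It asserts that:

1. the limit (2) holds strongly on $\mathfrak h$;
2. $V^{\mathcal P}\to X$ strongly if $X$ is isometric and the $V^\nu$ are contractive.

Both limits are to be uniform in $(r,t)$. The noiseless case, with equal steps, is the Kato–Simon theorem [4]. A version for independent noises is announced in [1] as work in preparation by Lindsay and Sinha. Other formulae for independent noises, some with unbounded coefficients, are in [5–7]. Bouten and van Handel [8] reduce the convergence of discrete approximations to unitary cocycles to a convergence condition on generators; see also [9]. I know of no earlier result that settles the conjecture.

### 1.3 New results

For bounded operators $Q_1,Q_2\ge0$ on $\mathsf k$, consider the condition that, for some $\beta$,
$$\begin{aligned}\langle\tilde L_1v,(I+Q_1)\tilde L_1v\rangle&\le2\operatorname{Re}\gamma_1[v]+2\beta\|v\|^2&&(v\in D_1),\\ \langle L_2u,(I+Q_2)L_2u\rangle&\le2\operatorname{Re}\gamma_2[u]+2\beta\|u\|^2&&(u\in D_2).\end{aligned}\tag{Q}$$
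With $Q_1=Q_2=0$ it holds for every pair: take $\zeta=\tilde Lu$ and $\zeta=0$ in (1).

As in the theory of stochastic PDEs, call $\Gamma$ *parabolic* if $(1+\epsilon)\|Lu\|^2\le2\operatorname{Re}\gamma[u]+2\beta\|u\|^2$ for some $\epsilon>0$ and some $\beta$. This holds whenever $L$ is bounded.

**Theorem A.** *Let $D_1\cap D_2$ be dense, and assume one of the following.*

*(a) Condition (Q) holds with $Q_1+Q_2$ invertible.*

*(b) $\mathsf k=\mathbb C$ and $V^\nu_t=e^{iB_tH_\nu}$, where $B$ is Brownian motion, $H_1,H_2$ are self-adjoint, and $H_1+H_2$ is self-adjoint on $\operatorname{Dom}H_1\cap\operatorname{Dom}H_2$.*

*Then $\Gamma=\Gamma_1\lhd\Gamma_2$ is a form generator. For all $T>0$, $\xi\in\mathfrak h\otimes\mathcal F$ and $0<\rho<1$,*
$$\sup_{0\le r\le t\le T}\big\|\rho^N(V^{\mathcal P}_{r,t}-X^\Gamma_{r,t})\xi\big\|\to0\quad\text{as }|\mathcal P|\to0.\tag{3}$$
*This also holds for $\rho=1$ if $\Gamma$ is non-explosive in the sense of §2. In particular it does so if $X^\Gamma$ is isometric, or if $\Gamma_1$ and $\Gamma_2$ are both parabolic.*

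Since $\rho^N$ has dense range, both assertions of the conjecture follow under (a) or (b). Case (a) includes the following situations.

- One cocycle is elementary and the other is an arbitrary holomorphic cocycle.
- $\Gamma_2$ is parabolic and $\Gamma_1$ is arbitrary. Take $Q_1=0$ and $Q_2=\epsilon I$.
- The noises are independent. Take $Q_\nu$ to be the projection onto the noise not used by $V^\nu$.

**Theorem B.** *There are holomorphic unitary cocycles $V^1,V^2$, with $\mathsf k=\mathbb C$, $C_1=C_2=I$ and $\mathfrak h$ separable, such that:*

- *$\Gamma_1\lhd\Gamma_2$ is a form generator and its cocycle is unitary;*
- *the vacuum expectations of $V^{\mathcal P}_{0,1}$ do not converge weakly along the dyadic partitions.*

Thus both assertions of the conjecture are false, and no other choice of limit repairs them.

**Corollary.** *Let $\dim\mathsf k<\infty$ and fix $Q_1,Q_2\ge0$. The conjecture holds for all pairs satisfying (Q), on all initial spaces, if and only if $Q_1+Q_2$ is invertible.*

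For the "only if" part, place the noise of Theorem B along a unit vector in $\ker Q_1\cap\ker Q_2$.

**Theorem C.** *If $\Gamma_1,\Gamma_2$ are bounded and $g\in L^2(\mathbb R_+;\mathsf k)$ is a step function, then*
$$\sup_{0\le r\le t\le T}\ \sup_{\|u\|\le1}\big\|(V^{\mathcal P}_{r,t}-X_{r,t})(u\otimes\varpi(g))\big\|=O(|\mathcal P|^{1/2}).$$
*The exponent $1/2$ is optimal.*

Theorem C implies Lindsay's theorem (2), and gives strong convergence for every elementary pair.

## 2. Preliminaries

Give $D$ the form norm, and let $P$ be the semigroup of $\gamma$. We use the following standard facts [10, Ch. 1], [11, Ch. XVIII].

- $\|P_s\|_{\mathfrak h\to D}=O(s^{-1/2})$ as $s\to0$.
- $P$ is strongly continuous on $D$, which is the generator domain of the extension of $P$ to $D^*$.
- $\|u\|^2-\|P_tu\|^2=2\int_0^t\operatorname{Re}\gamma[P_su]\,ds$.
- (Lions) $w(s)=P_su$ is the only $w\in L^2(0,t;D)$ such that, for each $\phi\in D$, $\langle\phi,w(s)\rangle=\langle\phi,u\rangle-\int_0^s\gamma(\phi,w)$ almost everywhere.

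### The cocycle of a form generator

For $c,d\in\mathsf k$, let $P^{c,d}$ be the semigroup of the closed sectorial form
$$\gamma(v,u)-\langle c\otimes v,Lu+C(d\otimes u)\rangle-\langle\tilde Lv,d\otimes u\rangle+\tfrac12(\|c\|^2+\|d\|^2)\langle v,u\rangle .$$
The cocycle $X^\Gamma$ is determined by
$$\langle v\otimes\varpi(f),X^\Gamma_t(u\otimes\varpi(g))\rangle=\langle v,P^{c_1,d_1}_{a_1}\cdots P^{c_m,d_m}_{a_m}u\rangle.\tag{4}$$
Here $f,g$ are supported in $[0,t]$ and take the values $c_l,d_l$ on consecutive intervals of lengths $a_l$, with $\sum a_l=t$.

For completeness we recall why $X^\Gamma$ exists. Compress $\Gamma$ to a finite-dimensional subspace $E\subset D$. The compression is bounded and satisfies (1), so it generates a cocycle with initial space $E$, bounded by $e^{\beta t}$ [1, Theorem 2.1]. As $E\uparrow D$, Céa's lemma gives strong convergence of the compressed resolvents, and hence of the semigroups in (4). The cocycles therefore converge weakly to a family that satisfies (4) and is bounded by $e^{\beta t}$.

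Three consequences of (4) will be used.

1. Adding a constant $\beta$ to $\gamma$ multiplies $X^\Gamma_t$ by $e^{-\beta t}$. We may therefore normalise generators to be *contractive*, meaning that (1) holds with $\beta=0$.
2. $\Gamma^*=(\gamma^*,\tilde L,L,C^*)$ satisfies (1) with the same $\beta$ [1, Proposition 6.6], and $X^{\Gamma^*}_t$ is the time reversal of $(X^\Gamma_t)^*$.
3. Put $E_du=d\otimes u$ and $\Gamma^d=\Gamma\lhd(\frac12\|d\|^2,E_d,-E_d,I)$. Then $X^{\Gamma^d}_t=X^\Gamma_tW(d1_{[0,t]})$, where $W$ is the Weyl operator. Also $\Gamma_1\lhd\Gamma_2^d=(\Gamma_1\lhd\Gamma_2)^d$.

Direct expansion gives, for a series product with $\beta=\beta_1+\beta_2$,
$$\ell[u,\zeta]=\ell_2[u,\zeta]+\ell_1[u,L_2u+C_2\zeta].\tag{5}$$

### Expansion on the vacuum

Identify the $n$-particle part of $\mathfrak h\otimes\mathcal F_{[0,t]}$ with the $\mathsf k^{\otimes n}\otimes\mathfrak h$-valued $L^2$ functions on the simplex $0<s_1<\dots<s_n<t$. For bounded $A:D\to\mathsf k\otimes\mathfrak h$, put
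$$(Y^n_t[A]u)(s)=P_{s_1}AP_{s_2-s_1}\cdots AP_{t-s_n}u,$$
$$p_n(t,u)=\int\|AP_{s_2-s_1}\cdots AP_{t-s_n}u\|^2\,ds,$$
with $Y^0_t=P_t$ and $p_0=\|u\|^2$. The $l$th factor $A$ creates the copy of $\mathsf k$ attached to $s_l$.

**Lemma 1.** *We have $X^\Gamma_t(u\Omega)=\sum_nY^n_t[L]u$. If $\|Au\|^2\le2\operatorname{Re}\gamma[u]$ on $D$, then*
$$\|Y^n_t[A]u\|^2+p_{n+1}(t,u)\le p_n(t,u),\tag{6}$$
*with equality if $\|Au\|^2=2\operatorname{Re}\gamma[u]$ on $D$.*

*Proof.* The energy identity gives $\|P_sw\|^2+\int_0^s\|AP_rw\|^2dr\le\|w\|^2$, with equality in the stated case. Take $s=s_1$ and $w=AP_{s_2-s_1}\cdots AP_{t-s_n}u$, and integrate. This proves (6), and shows that the series converges.

Pair the series with the exponential vector of a step function. The result factorises over the intervals on which the function is constant. On an interval with value $c$, the factor is the Dyson series for the perturbation of $P$ by $E_c^*L$. This series converges because $\|LP_s\|=O(s^{-1/2})$. After normalising the exponential vector, we obtain (4) with $g=0$. ∎

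For $\zeta\in\mathsf k\otimes\mathfrak h$, let $\zeta^\tau$ be the one-particle vector equal to $\zeta$ on $[0,\tau]$. Its norm is $\sqrt\tau\|\zeta\|$.

**Lemma 2.** *For $\phi\in D$ and $\zeta\in\mathsf k\otimes\mathfrak h$, as $\tau\to0$,*
$$X^\Gamma_\tau(\phi\Omega)=\phi\Omega+(L\phi)^\tau+o(\sqrt\tau),\qquad X^\Gamma_\tau\zeta^\tau=(C\zeta)^\tau+o(\sqrt\tau).$$

*Proof.* Take $\Gamma$ contractive. Since $P_s\phi\to\phi$ in $D$,
$$\|P_\tau\phi-\phi\|^2=-\int_0^\tau\gamma(P_\tau\phi-\phi,P_s\phi)\,ds=o(\tau).$$
For the same reason, $Y^1_\tau\phi=(L\phi)^\tau+o(\sqrt\tau)$ and $p_1=\tau\|L\phi\|^2+o(\tau)$. By (6),
$$\sum_{n\ge2}\|Y^n_\tau\phi\|^2\le p_1-\|Y^1_\tau\phi\|^2=o(\tau).$$
This proves the first formula.

Apply it to $\Gamma^d$ and to $\Gamma$, and subtract. Since $\phi\otimes\varpi(d1_{[0,\tau]})=\phi\Omega+(d\otimes\phi)^\tau+O(\tau)$, we get the second formula for $\zeta=d\otimes\phi$. Linearity and density give the general case. ∎

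Call $\Gamma$ *non-explosive* if, for every $d\in\mathsf k$, the numbers $p_n(t,u)$ formed from the components $(\gamma^d,L^d)$ of $\Gamma^d$ tend to $0$ for all $t,u$. This property is unaffected by adding a constant to $\gamma$. It is modelled on the conservativity criterion for quantum dynamical semigroups [12].

**Lemma 3.** *A form generator $\Gamma$ is non-explosive if $X^\Gamma$ is isometric, or if it is a series product of two parabolic generators.*

*Proof.* Suppose $X^\Gamma$ is isometric. Lemma 2 and the energy identity give
$$\|\phi\|^2=\|\phi\|^2-2\tau\operatorname{Re}\gamma[\phi]+\tau\|L\phi\|^2+o(\tau).$$
So equality holds in (6), and $\lim p_n=\|u\|^2-\|X^\Gamma_t(u\Omega)\|^2=0$. The same argument applies to each $\Gamma^d$.

Parabolicity means that $\|Lu\|^2\le M\ell[u,0]$ for some $M$ and $\beta$. It passes to series products by (5) and the inequality $\ell_1[u,0]\le2\ell_1[u,L_2u]+2\|L_2u\|^2$. In particular it passes to each $\Gamma^d$. For a parabolic generator, after adding a constant to $\gamma$, the energy identity gives $p_{n+1}\le(1+\epsilon)^{-1}p_n$. ∎

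## 3. Stability

Let $\Gamma_1,\Gamma_2$ be contractive, with $D=D_1\cap D_2$ dense. Separate the vacuum components:
$$(V^1_\tau)^*v\Omega=(P^{1*}_\tau v)\Omega+R^1_\tau v,\qquad V^2_\tau u\Omega=(P^2_\tau u)\Omega+R^2_\tau u,$$
$$V^1_\tau V^2_\tau u\Omega=(\Phi_\tau u)\Omega+R_\tau u.$$
Thus $\Phi_\tau=P^1_\tau P^2_\tau+R^{1*}_\tau R^2_\tau$. Define the nonnegative quadratic forms
$$e_1(v)=\|v\|^2-\|P^{1*}_\tau v\|^2,\qquad e_2(u)=\|u\|^2-\|P^2_\tau u\|^2,$$
$$b_\tau(u,v)=\|u\|^2+\|v\|^2-2\operatorname{Re}\langle v,\Phi_\tau u\rangle .$$
Then $\|R^\nu_\tau w\|^2\le e_\nu(w)$, and
$$b_\tau(u,v)=\|P^{1*}_\tau v-P^2_\tau u\|^2+e_1(v)+e_2(u)-2\operatorname{Re}\langle R^1_\tau v,R^2_\tau u\rangle,\tag{7}$$
$$b_\tau(u,v)=\|u\|^2-\|\Phi_\tau u\|^2+\|v-\Phi_\tau u\|^2\ge\|R_\tau u\|^2.\tag{8}$$
Let $\gamma,L$ now denote the components of $\Gamma=\Gamma_1\lhd\Gamma_2$. By (7) and Lemma 2, for $\phi\in D$,
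$$b_\tau(\phi,\phi)=2\tau\operatorname{Re}\gamma[\phi]+o(\tau),\qquad R_\tau\phi=(L\phi)^\tau+o(\sqrt\tau).\tag{9}$$

Call the pair *stable* if there is $M$ such that
$$e_1(v)+e_2(u)\le M\big(b_\tau(u,v)+\tau\|u\|^2+\tau\|v\|^2\big)\qquad(u,v\in\mathfrak h,\ 0<\tau\le1).\tag{S}$$

**Lemma 4.** *If the pair is stable, then $\Gamma$ is a contractive form generator, and its form norm is equivalent to the sum of those of $D_1$ and $D_2$. Each pair $(\Gamma_1,\Gamma_2^d)$ is also stable.*

*Proof.* Put $u=v=\phi\in D$ in (S), divide by $\tau$, and let $\tau\to0$. This gives
$$\operatorname{Re}(\gamma_1+\gamma_2)[\phi]\le M(\operatorname{Re}\gamma[\phi]+\|\phi\|^2).$$
Conversely, $|\gamma[\phi]|$ is at most a multiple of $\operatorname{Re}(\gamma_1+\gamma_2)[\phi]+\|\phi\|^2$. So $\gamma$ is closed and sectorial, and (5) gives (1).

Let $\Pi_0$ be the vacuum projection. The numbers $e_2(u)$ and $b_\tau(u,v)$ are the values at $\xi=u\Omega$, $\eta=v\Omega$ of the uniformly bounded nonnegative forms
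$$\|\xi\|^2-\|\Pi_0V^2_\tau\xi\|^2,\qquad\|\xi\|^2+\|\eta\|^2-2\operatorname{Re}\langle\eta,V^1_\tau V^2_\tau\xi\rangle.$$
Passing to $\Gamma_2^d$ replaces $\xi$ by $u\otimes\varpi(d1_{[0,\tau]})$. This changes the square root of each form by $O(\sqrt\tau)\|u\|$, so (S) persists. ∎

**Proposition 5.** *Under (a) or (b), the pair is stable after normalisation.*

*Proof under (a).* Normalise so that $\beta=0$ in both (1) and (Q). Put $S_\nu=(I+Q_\nu)^{-1/2}$ and $\theta=\|S_1S_2\|$.

We have $\theta<1$. Otherwise there are unit vectors $a_n$ with $\|S_1S_2a_n\|\to1$. Since $S_1,S_2$ are positive contractions, this forces $(I-S_2)a_n\to0$ and then $(I-S_1)a_n\to0$. Hence $(Q_1+Q_2)a_n\to0$, a contradiction.

By Lemma 1, the $n$-particle part of $R^2_\tau u$ is $S_2^{\otimes n}Y^n_\tau[S_2^{-1}L_2]u$. By (Q) and (6),
$$\sum_{n\ge1}\|Y^n_\tau[S_2^{-1}L_2]u\|^2\le e_2(u).$$
After time reversal, the same holds for $R^1_\tau v$ with $S_1$ and $e_1(v)$. Since $\|(S_1S_2)^{\otimes n}\|\le\theta$ for $n\ge1$,
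$$|\langle R^1_\tau v,R^2_\tau u\rangle|\le\theta\,e_1(v)^{1/2}e_2(u)^{1/2}.$$
Now (7) gives $b_\tau(u,v)\ge(1-\theta)(e_1(v)+e_2(u))$.

*Proof under (b).* Here $\Gamma_\nu=(\frac12\|H_\nu\cdot\|^2,iH_\nu,-iH_\nu,I)$. The constants implied by $\lesssim$ are independent of $\tau\le1$. Put
$$A_\nu=\sqrt\tau H_\nu,\quad A=A_1+A_2,\quad G=A(I+A^2)^{-1},\quad n(w)=\langle AGw,w\rangle^{1/2}.$$
The closed graph theorem gives $\|A_\nu\phi\|\lesssim\|A\phi\|+\sqrt\tau\|\phi\|$ on $D$. Since $\|Gw\|,\|AGw\|\le n(w)\le\|w\|$, it follows that $\|A_\nu Gw\|\lesssim n(w)$. Taking adjoints, $GA_2$ is uniformly bounded.

We have $e_2(w)=\langle w,(I-e^{-A_2^2})w\rangle$. Thus, on $\operatorname{Dom}A_2$, both seminorms $\|GA_2w\|$ and $e_2(w)^{1/2}$ are $\lesssim\min(\|w\|,\|A_2w\|)$. Splitting $w=AGw+(I+A^2)^{-1}w$ yields
$$\|GA_2w\|+e_2(w)^{1/2}\lesssim n(w)+\sqrt\tau\|w\|.\tag{10}$$

By density it suffices to prove (S) for $u\in\operatorname{Dom}A_2$ and $v\in\operatorname{Dom}A_1$. Put $\psi(s)=e^{isA_2}u$ and $\Delta(s)=\psi(s)-e^{-isA_1}v$. Then $b_\tau(u,v)$ is the standard Gaussian average of $\|\Delta(s)\|^2$, and
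$$\frac d{ds}\langle G\psi,\Delta\rangle=\langle iGA_2\psi,\Delta\rangle+i\,n(\psi)^2-i\langle A_1G\psi,\Delta\rangle .$$
Integrate against $\chi(s)=(1-s^2)_+^2$, using $|\chi'|\le4\chi^{1/2}$ and (10):
$$\int\chi\,n(\psi)^2\lesssim\int_{-1}^1\chi^{1/2}\big(n(\psi)+\sqrt\tau\|u\|\big)\|\Delta\|.$$
By Cauchy–Schwarz, $\int\chi\,n(\psi)^2\lesssim b_\tau(u,v)+\tau\|u\|^2$. Since $e_2(\psi(s))=e_2(u)$, inequality (10) gives the required bound for $e_2(u)$. The substitution $(A_1,A_2,u,v)\mapsto(-A_2,-A_1,v,u)$ gives the bound for $e_1(v)$. ∎

## 4. Stability implies convergence

Theorem A follows from Lemmas 3 and 4, Proposition 5, and the next result.

**Theorem 6.** *For every stable pair, (3) holds for $0<\rho<1$. It holds for $\rho=1$ if $\Gamma$ is non-explosive.*

Step 1 of the proof adapts the energy method for fractional steps, due to Temam [13].

Let $\pi=(\tau_1,\dots,\tau_n)$ list the lengths of the cells $I_1,\dots,I_n$ of a partition of $[0,t(\pi)]$, **from right to left**. This is the order in which the factors act. Write $|\pi|$ for the mesh, $V^\pi$ for the Trotter product, and $t_j=\tau_1+\dots+\tau_j$.

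Fix $u\in\mathfrak h$. Put $u_0=u$, $u_j=\Phi_{\tau_j}u_{j-1}$ and $z(s)=P_su$. For a $D$-valued step function $\phi$ on $[0,T]$, put
$$\phi_j=\phi(t_{j-1}),\qquad\epsilon(\phi)^2=2\int_0^T\operatorname{Re}\gamma[z-\phi].$$

### Step 1. The vacuum component and the first emission

We claim that, as $|\pi|\to0$ with $t(\pi)\le T$,
$$u_n-z(t(\pi))\to0,\qquad\limsup\sum_j\|R_{\tau_j}u_{j-1}-(L\phi_j)^{\tau_j}\|^2\le\epsilon(\phi)^2.\tag{11}$$
It suffices to consider sequences with $t(\pi)\to t$, and we may pass to subsequences.

*Consistency.* For $a,v\in\mathfrak h$ and $0<s<\tau$, set
$$x=P^2_sa,\qquad y=P^1_sP^2_\tau a,\qquad x'=P^{1*}_sv,\qquad y'=P^{2*}_sP^{1*}_\tau v.$$
For fixed $h\in D$, uniformly in $a$ and $v$,
$$\langle h,a-\Phi_\tau a\rangle=\int_0^\tau\big[\gamma_2(h,x)+\gamma_1(h,y)-\langle\tilde L_1h,L_2x\rangle\big]ds+o(\sqrt\tau)\,e_2(a)^{1/2},\tag{12}$$
$$\langle v-\Phi_\tau^*v,h\rangle=\int_0^\tau\big[\gamma_1(x',h)+\gamma_2(y',h)-\langle\tilde L_1x',L_2h\rangle\big]ds+o(\sqrt\tau)\,e_1(v)^{1/2}.\tag{13}$$
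Indeed, the first two terms in (12) integrate to $\langle h,a-P^1_\tau P^2_\tau a\rangle$. By Lemmas 1 and 2,
$$\langle R^1_\tau h,R^2_\tau a\rangle=\int_0^\tau\langle P^{2*}_{\tau-s}\tilde L_1h,L_2x\rangle\,ds+o(\sqrt\tau)\,e_2(a)^{1/2}.$$
Since $\int_0^\tau\|L_2x\|^2\le e_2(a)$, removing $P^{2*}_{\tau-s}$ makes an error of the same size. This proves (12). Formula (13) is its conjugate for the pair $(\Gamma_2^*,\Gamma_1^*)$.

*Energy bounds.* We have $2\int\operatorname{Re}\gamma_2[x]=e_2(a)$ and $2\int\operatorname{Re}\gamma_1[x']=e_1(v)$. With $a'=P^2_\tau a$, identity (7) gives
$$2\int\operatorname{Re}\gamma_1[y]=\|a'\|^2-\|P^1_\tau a'\|^2\le\|a'-P^{1*}_\tau v\|^2+e_1(v)\le b_\tau(a,v)+e_1(v).$$
Likewise $2\int\operatorname{Re}\gamma_2[y']\le b_\tau(a,v)+e_2(a)$.

Take $(a,v,\tau)=(u_{j-1},u_j,\tau_j)$ and translate the four functions to $(t_{j-1},t_j)$. This defines $x,y,x',y'$ on $(0,t(\pi))$, and we extend them by zero. By (8),
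$$\sum_jb_{\tau_j}(u_{j-1},u_j)=\|u\|^2-\|u_n\|^2.\tag{14}$$
Stability therefore bounds $\sum_j(e_1(u_j)+e_2(u_{j-1}))$, where the $j$th term is taken with $\tau=\tau_j$. Hence $x,y'$ are bounded in $L^2(0,T;D_2)$, and $y,x'$ are bounded in $L^2(0,T;D_1)$. By Cauchy–Schwarz, the errors in (12) and (13) sum to $o(1)$.

*The weak limit.* The contractions $P^\nu_s,\Phi_s$ and their adjoints tend strongly to $I$. So, when tested against a fixed vector, each of the four functions differs from $u_{j-1}$ on $(t_{j-1},t_j)$ by a quantity tending uniformly to zero. Along a subsequence, all four therefore converge weakly in their respective spaces to the same function $w$. By Lemma 4, $w\in L^2(0,T;D)$.

Summing (12) shows that, for $h\in D$,
$$\langle h,u_k\rangle\to\langle h,u\rangle-\int_0^s\gamma(h,w)\qquad\text{whenever }t_k\to s\le t.$$
The right side consequently equals $\langle h,w(s)\rangle$ for almost every $s<t$. By Lions' uniqueness theorem, $w=z$ on $(0,t)$. Also $u_n\to z(t)$ weakly.

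*Convergence of energy.* Expand
$$\begin{aligned}b_{\tau_j}(u_{j-1}-\phi_j,u_j-\phi_j)={}&b_{\tau_j}(u_{j-1},u_j)+b_{\tau_j}(\phi_j,\phi_j)\\&-2\operatorname{Re}\langle\phi_j,(I-\Phi_{\tau_j})u_{j-1}\rangle-2\operatorname{Re}\langle(I-\Phi^*_{\tau_j})u_j,\phi_j\rangle .\end{aligned}$$
Sum over $j$. Using (9), (12)–(14) and the energy identity for $z$, we obtain
$$\sum_jb_{\tau_j}(u_{j-1}-\phi_j,u_j-\phi_j)=\|z(t)\|^2-\|u_n\|^2+2\int_0^t\operatorname{Re}\gamma[z-\phi]+o(1).\tag{15}$$
The left side is nonnegative, and $\epsilon(\phi)$ can be arbitrarily small. Thus $\limsup\|u_n\|\le\|z(t)\|$, so $u_n\to z(t)$ strongly. The second assertion of (11) now follows from (15), (8) and (9).

### Step 2. All particle numbers

Fix $0<\rho\le1$. Put $Z_\pi u=\rho^NV^\pi(u\Omega)$ and $Z_tu=\rho^NX^\Gamma_t(u\Omega)$. For $\zeta$ in $\mathfrak h$ or $\mathsf k\otimes\mathfrak h$, define
$$\delta^\eta_t(\zeta)=\sup\{\|(Z_\pi-Z_{t(\pi)})\zeta\|:|\pi|\le\eta,\ t(\pi)\le t\},\qquad\delta_t=\lim_{\eta\downarrow0}\delta^\eta_t.$$
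These are seminorms, bounded by $2\|\zeta\|$ and increasing in $t$.

Decompose Fock space orthogonally into the vacuum and, for each $j$, the subspace in which $I_1,\dots,I_{j-1}$ are empty and $I_j$ is not. Write $\pi_j=(\tau_{j+1},\dots,\tau_n)$. The vacuum component of $Z_\pi u$ is $u_n$. Its $j$th component is $Z_{\pi_j}\rho^NR_{\tau_j}u_{j-1}$, with $R_{\tau_j}u_{j-1}$ shifted to $I_j$.

By (11), replacing each $R_{\tau_j}u_{j-1}$ by $(L\phi_j)^{\tau_j}$ costs at most $\epsilon(\phi)+o(1)$ in total. The same argument applies to $X^\Gamma$, because it is the Trotter product of the pair $(I,X^\Gamma)$, which is stable by (7). Consequently
$$\|(Z_\pi-Z_{t(\pi)})u\|\le2\epsilon(\phi)+o(1)+\rho\Big(\sum_j\tau_j\|(Z_{\pi_j}-Z_{t(\pi_j)})L\phi_j\|^2\Big)^{1/2}.$$
For $|\pi|\le\eta$, the sum is at most $\int_0^T\delta^\eta_{T-s}(L\phi(s))^2ds+O(\eta)$. Let $\eta\downarrow0$, and then let $\phi\to z$ in $L^2(0,T;D)$. This gives
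$$\delta_T(u)^2\le\rho^2\int_0^T\delta_{T-s}(LP_su)^2\,ds.\tag{16}$$

For an orthonormal family $(c_k)$ in $\mathsf k$, dominated convergence gives $\delta_t(\sum c_k\otimes\zeta_k)^2\le\sum\delta_t(\zeta_k)^2$. We can therefore iterate (16):
$$\delta_T(u)^2\le4\rho^{2m}p_m(T,u)\qquad(m\ge1).$$
Since $p_m\le\|u\|^2$, we conclude that $\delta_T=0$ if $\rho<1$ or if $\Gamma$ is non-explosive. By Lemma 4, the same holds for every pair $(\Gamma_1,\Gamma_2^d)$.

### Step 3. General vectors

By uniform boundedness, we may take $\xi=u\otimes\varpi(g)$, where $g$ is a step function with $m$ jumps. Move each jump in $[r,t]$ to a nearest point of $\mathcal P\cup\{r,t\}$. This changes $\varpi(g)$ by $O(|\mathcal P|^{1/2})$.

Now $[r,t]$ consists of $m+1$ possibly empty blocks of cells $\pi^0,\dots,\pi^m$, and $g$ has a constant value $d_l$ on the $l$th block. Let $Z^{(l)}$ denote the maps of Step 2 for the pair $(\Gamma_1,\Gamma_2^{d_l})$. Up to time shifts and a common tensor factor of norm at most one, the vectors compared in (3) are
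$$Z^{(0)}_{\pi^0}\cdots Z^{(m)}_{\pi^m}u\qquad\text{and}\qquad Z^{(0)}_{t(\pi^0)}\cdots Z^{(m)}_{t(\pi^m)}u.\tag{17}$$

Telescope their difference. The maps $a\mapsto Z^{(l)}_a$ are strongly continuous, by Lemma 2 and the cocycle identity. So the vectors $Z^{(l+1)}_{a_{l+1}}\cdots Z^{(m)}_{a_m}u$, with all $a_k\in[0,T]$, form a compact set. The ampliations of $Z^{(l)}_\pi-Z^{(l)}_{t(\pi)}$ are uniformly bounded and tend strongly to zero, hence uniformly on this set. This proves Theorem 6, and with it Theorem A. ∎

If $V^1,V^2$ are isometric, non-explosion is also necessary for (3) with $\rho=1$. Indeed a strong limit of isometries is isometric, and Lemma 3 applies.

## 5. Proof of Theorem B

We construct two forms whose domains, when intersected, impose a Dirichlet boundary condition. Finite truncations of the pair see Neumann and Robin conditions alternately. The Trotter products will follow these truncations.

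### 5.1 The generators

Let $\mathfrak h=\mathfrak a\oplus\mathfrak c$, where
$$\mathfrak a=L^2(0,1)\oplus\ell^2,\qquad\mathfrak c=L^2(0,1)\oplus L^2(0,1)\oplus\ell^2.$$
Put $\omega_k=(-1)^ki$. Let $\mu=(\mu_k)\in\ell^2$ be a strictly positive sequence, to be chosen in §5.5. For $u=(f,x)\in\mathfrak a$ with $f\in H^1(0,1)$, set
$$y^1_k=\frac{x_k}{\mu_k}+\omega_kf(0),\qquad y^2_k=\frac{x_k}{\mu_k}+f(0).$$
On the domain where $y^\nu\in\ell^2$, define $F_\nu u\in\mathfrak c$ and $\gamma_\nu$ by
$$F_1u=(f',0,y^1),\qquad F_2u=\big(0,f',(\omega_ky^2_k)_k\big),$$
$$\gamma_\nu[u]=\tfrac12\|f'\|^2+\sum_k\tfrac{1+\omega_k}2|y^\nu_k|^2.$$
Extend $F_\nu$ and $\gamma_\nu$ by zero on $\mathfrak c$.

Each $F_\nu$ is closed and densely defined. Moreover $2\operatorname{Re}\gamma_\nu[u]=\|F_\nu u\|^2$ and $|\operatorname{Im}\gamma_\nu|\le\operatorname{Re}\gamma_\nu$. Therefore
$$\Gamma_1=(\gamma_1,-F_1,F_1,I),\qquad\Gamma_2=(\gamma_2,F_2,-F_2,I)$$
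are form generators, with $\beta=0$ and equality in (1).

For $\omega=\pm i$ and $a,s\in\mathbb C$, expansion gives
$$\tfrac{1+\omega}2\big(|a+\omega s|^2+|a+s|^2\big)-\omega\,\overline{(a+\omega s)}\,(a+s)=|a|^2+\omega|s|^2.\tag{18}$$
Since $y^1_k-y^2_k=(\omega_k-1)f(0)$, the intersection $D_1\cap D_2$ is given by the conditions $f(0)=0$ and $(x_k/\mu_k)\in\ell^2$. It is dense. By (18), the series product has form
$$\gamma[u]=\|f'\|^2+\sum_k|x_k/\mu_k|^2$$
on this domain, which is closed and symmetric. So $\Gamma_1\lhd\Gamma_2=(\gamma,F_2-F_1,F_1-F_2,I)$ is a form generator.

### 5.2 Unitarity

Let $\Pi$ be the projection onto $\mathfrak a$. All three generators, and their adjoints, have the form $(\gamma,L,-L,I)$ with
$$2\operatorname{Re}\gamma[u]=\|Lu\|^2,\qquad\gamma(v,u)=\gamma(\Pi v,\Pi u),\qquad L\Pi=L,\qquad\Pi L=0.$$
It suffices to show that any such generator has an isometric cocycle.

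For $d\in\mathbb C$ we have $L^d=L+d$ and $2\operatorname{Re}\gamma^d[u]=\|L^du\|^2$. Also
$$2\operatorname{Re}\gamma^d(\Pi u,u)=\|L^du\|^2+\|\Pi L^du\|^2-|d|^2\|u\|^2.$$
Integrating along the semigroup $P^d$ of $\gamma^d$ gives
$$\int_0^s\big(\|L^dP^d_rw\|^2+\|\Pi L^dP^d_rw\|^2\big)dr\le\|\Pi w\|^2+|d|^2\int_0^s\|P^d_rw\|^2dr.$$
Form $p_n$ and $Y^n$ from $\Gamma^d$, and define $q_n$ like $p_n$ but with $\Pi$ inserted on the left. As in Lemma 1,
$$p_{n+1}+q_{n+1}\le q_n+|d|^2\int_0^t\|Y^n_su\|^2ds.$$
Thus $\sum_{n\ge1}p_n\le(1+|d|^2t)\|u\|^2$, and $p_n\to0$.

By the equality case of (6), the cocycle preserves the norm of $u\otimes\varpi(d1_{[0,t]})$. By the cocycle identity, it preserves the norm of $u\otimes\varpi(g)$ for every step function $g$. A contraction that preserves the norms of a total set of vectors is an isometry. Hence all three cocycles are unitary.

### 5.3 Truncations

The range of $F_\nu$ lies in $\mathfrak c$, where $P^\nu=I$ and $F_\nu=0$. So the expansions in Lemma 1 stop at $n=1$, and
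$$\Phi_\tau=P^1_\tau P^2_\tau+\int_0^\tau(F_1P^{1*}_s)^*F_2P^2_{\tau-s}\,ds.\tag{19}$$
This operator leaves $\mathfrak a$ invariant.

Define the *$m$th truncation* by replacing $\ell^2$ with $\mathbb C^m$ throughout §5.1. Formula (19) still holds. The trace inequality on $H^1$ now gives
$$\|y^\nu\|^2\le\tfrac12\|f'\|^2+c\|u\|^2\le\operatorname{Re}\gamma_\nu[u]+c\|u\|^2,$$
where $c$ depends on $\mu_1,\dots,\mu_m$. Since $2|\langle F_1v,F_2u\rangle|\le\|y^1(v)\|^2+\|y^2(u)\|^2$, integration yields
$$2|\langle R^1_\tau v,R^2_\tau u\rangle|\le\tfrac12\big(e_1(v)+e_2(u)\big)+c\tau(\|u\|^2+\|v\|^2).$$
By (7), every truncation is stable.

By (18), the series product of the $m$th truncation has form
$$\|f'\|^2+(\omega_1+\dots+\omega_m)|f(0)|^2+\sum_{k\le m}|x_k/\mu_k|^2,$$
with no boundary condition on $f\in H^1$. Let $u_*=(1,0)\in\mathfrak a$, where $1$ is the constant function. For the $m$th truncation, (11) gives
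$$\lim_{n\to\infty}\langle u_*,\Phi_{1/n}^nu_*\rangle=\kappa_m:=\begin{cases}1,&m\text{ even},\\ \kappa,&m\text{ odd}.\end{cases}\tag{20}$$
Here $\kappa=\langle1,e^{-G}1\rangle$, and $G$ is the operator of the form $\|f'\|^2-i|f(0)|^2$ on $H^1$.

We have $|\kappa|<1$. Otherwise the energy identity would force $e^{-sG}1$ to be a nonzero constant function for $0<s<1$. But this function lies in $\operatorname{Dom}G$, where $f'(0)=-if(0)$.

### 5.4 Continuity in $\mu$

We express (19) on a space independent of $\mu$, using forms with a possibly non-injective embedding, as in Arendt–ter Elst [14].

On $\mathcal V=H^1(0,1)\oplus\ell^2$, let $A$ be the bounded operator representing the form
$$a[(f,y)]=\tfrac12\|f'\|^2+\sum_k\tfrac{1+\omega_k}2|y_k|^2.$$
For any $\mu\in\ell^2$, define $J_1,J_2:\mathcal V\to\mathfrak a$ by
$$J_1(f,y)=\big(f,(\mu_k(y_k-\omega_kf(0)))_k\big),\qquad J_2(f,y)=\big(f,(\mu_k(y_k-f(0)))_k\big).$$
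These operators are norm-continuous in $\mu\in\ell^2$.

Let $\Sigma=\{\lambda:|\lambda|\ge1,\ |\arg\lambda|\le2\pi/3\}$. Since $|\arg a[w]|\le\pi/4$ and $\|J_\nu(f,y)\|\ge\|f\|$, there is an absolute constant $c>0$ with
$$\big|a[w]+\lambda\|J_\nu w\|^2\big|\ge c\big(\|w\|_{\mathcal V}^2+|\lambda|\|J_\nu w\|^2\big)\qquad(\lambda\in\Sigma).$$
By Lax–Milgram, $A+\lambda J_\nu^*J_\nu$ is invertible, and
$$\|(A+\lambda J_\nu^*J_\nu)^{-1}J_\nu^*\|\le c^{-1}|\lambda|^{-1/2}.$$
With $\partial\Sigma$ oriented upwards, define
$$U^\nu_s=\frac1{2\pi i}\int_{\partial\Sigma}e^{s\lambda}(A+\lambda J_\nu^*J_\nu)^{-1}J_\nu^*\,d\lambda .$$
Define $\tilde U^\nu_s$ in the same way using $A^*$. These operators are norm-continuous in $\mu$. Their norms are $O(s^{-1/2})$ for $s\le1$, uniformly in $\mu$.

Put $\Theta(f,y)=(0,(\omega_ky_k)_k)$ and
$$\Phi_\tau(\mu)=J_1U^1_\tau J_2U^2_\tau+\int_0^\tau(\tilde U^1_s)^*\Theta U^2_{\tau-s}\,ds .$$
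The integrand is dominated by a multiple of $(s(\tau-s))^{-1/2}$. So $\Phi_\tau(\mu)$ is norm-continuous in $\mu\in\ell^2$ for each $0<\tau\le1$.

If $\mu$ is strictly positive, then $J_\nu$ is a bijection onto $D_\nu\cap\mathfrak a$ that carries $a$ to $\gamma_\nu$. The resolvent of $\gamma_\nu$ on $\mathfrak a$ is then $J_\nu(A+\lambda J_\nu^*J_\nu)^{-1}J_\nu^*$. Hence $P^\nu_s=J_\nu U^\nu_s$ and $P^{\nu*}_s=J_\nu\tilde U^\nu_s$ on $\mathfrak a$, and $\Phi_\tau(\mu)$ is the restriction of (19).

If $\mu=\mu^{(m)}:=(\mu_1,\dots,\mu_m,0,\dots)$, then the coordinates $y_k$ with $k>m$ reduce $A$ and are annihilated by $J_\nu$. So $\Phi_\tau(\mu^{(m)})$ is the corresponding operator for the $m$th truncation, extended by zero.

### 5.5 Choice of $\mu$

Start with $\mu_1=1$, and suppose $\mu_1,\dots,\mu_m$ have been chosen. By (20) there is a power of two $n_m\ge m$ such that
$$\big|\langle u_*,\Phi_{1/n_m}(\mu')^{n_m}u_*\rangle-\kappa_m\big|<1/m\tag{21}$$
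at $\mu'=\mu^{(m)}$. By §5.4 there is $\eta_m>0$ such that (21) holds whenever $\|\mu'-\mu^{(m)}\|\le\eta_m$. Set
$$\mu_{m+1}=2^{-m}\min(\eta_1,\dots,\eta_m).$$

The resulting sequence satisfies $\|\mu-\mu^{(m)}\|\le\eta_m$ for every $m$, so (21) holds at $\mu'=\mu$ for every $m$. The vacuum expectation of the Trotter product over $n$ equal cells of $[0,1]$ is $\Phi_{1/n}^n$. Along the dyadic partitions, its matrix element at $u_*$ therefore has the two distinct cluster points $1$ and $\kappa$. ∎

## 6. Proof of Theorem C

Normalise the generators to be contractive. By the decomposition (17) with $\rho=1$, it suffices to treat $g=0$ and $r=0$ for each of the finitely many pairs $(\Gamma_1,\Gamma_2^{d_l})$.

*Local estimates.* For a bounded generator, Lemma 2 has the uniform version
$$X_\tau(u\Omega)=u\Omega+(Lu)^\tau+O(\tau)\|u\|,\qquad X_\tau\zeta^\tau=(C\zeta)^\tau+O(\tau)\|\zeta\|.\tag{22}$$
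The first formula is immediate from Lemma 1.

For the second, apply Lemma 1 to $\Gamma^d$ and take the part linear in $d$. The $n$-particle kernel of $X_\tau(d\otimes u)^\tau$ is obtained from that of $X_\tau(u\Omega)$ either by replacing one $L$ by $C$, or by inserting one $\tilde L^*$ at a time integrated over $[0,\tau]$. Each term is a product of bounded operators applied to $d\otimes u$, so the expression extends to all $\zeta$. For $n\ge1$ its pointwise norm is at most
$$\big(n\|L\|^{n-1}+\tau\|\tilde L\|\|L\|^n\big)\|\zeta\|.$$
For $n=0$ it is $O(\tau)\|\zeta\|$, and for $n=1$ it equals $C\zeta+O(\tau)\|\zeta\|$. The $n$-simplex has volume $\tau^n/n!$, so (22) follows.

Put $\Psi_\tau u=V^1_\tau V^2_\tau(u\Omega)$ and $\Xi_\tau u=X^{\Gamma_1\lhd\Gamma_2}_\tau(u\Omega)$. By (22), $\|\Psi_\tau-\Xi_\tau\|=O(\tau)$ and $\|R_\tau\|=O(\sqrt\tau)$. The vacuum parts satisfy $\|\Phi_\tau-P_\tau\|=O(\tau^2)$, by [1, Proposition 3.1]. Separating vacuum and non-vacuum parts gives
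$$\|\Psi_\tau^*(\Psi_\tau-\Xi_\tau)\|=O(\tau^{3/2}).$$

*Global estimate.* We use the usual mean-square error recursion from the numerical analysis of stochastic equations. Let $\|u\|\le1$, and let $\Delta_j$ be the error after $j$ cells. Then
$$\Delta_j=\Psi_{\tau_j}\Delta_{j-1}+(\Psi_{\tau_j}-\Xi_{\tau_j})\Xi_{\tau_{j-1}}\cdots\Xi_{\tau_1}u,$$
and so
$$\|\Delta_j\|^2\le\|\Delta_{j-1}\|^2+c\tau_j^{3/2}\|\Delta_{j-1}\|+c\tau_j^2.$$
Thus $m=\max_j\|\Delta_j\|$ satisfies $m^2\le cT(|\mathcal P|^{1/2}m+|\mathcal P|)$. Hence $m=O(|\mathcal P|^{1/2})$.

*Optimality.* Take orthonormal bases $h_0,h_1,h_2$ of $\mathfrak h=\mathbb C^3$ and $c_1,c_2$ of $\mathsf k=\mathbb C^2$. Put
$$L_\nu=c_\nu\otimes|h_\nu\rangle\langle h_{\nu-1}|,\qquad\Gamma_\nu=(\tfrac12\|L_\nu\cdot\|^2,L_\nu,-L_\nu,I).$$
The factor $V^2_\tau$ acts first, and it fixes $h_0\Omega$. The factor $V^1_\tau$ fixes $h_1\Omega$ and $h_2\Omega$, and acts trivially on the second noise channel. So on the vacuum, the Trotter product creates at most one particle in each cell.

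By Lemma 1, the two-particle kernel of $X_1(h_0\Omega)$ has norm $e^{-(1-s_1)/2}\ge e^{-1/2}$. For $n$ equal cells, the set on which $s_1<s_2$ lie in the same cell has area $1/(2n)$. The error is therefore at least $(2en)^{-1/2}$. ∎

## References

1. J. M. Lindsay, *Quantum stochastic Lie–Trotter product formula II*, arXiv:1707.05669.
2. J. M. Lindsay, *How to differentiate a quantum stochastic cocycle*, arXiv:1011.4636.
3. D. G. Evans, J. E. Gough and M. R. James, *Non-abelian Weyl commutation relations and the series product of quantum stochastic evolutions*, arXiv:1309.0559.
4. T. Kato, *Trotter's product formula for an arbitrary pair of self-adjoint contraction semigroups*, in Topics in Functional Analysis, Academic Press, 1978, 185–195.
5. K. R. Parthasarathy and K. B. Sinha, *A random Trotter–Kato product formula*, in Statistics and Probability: Essays in Honor of C. R. Rao, North-Holland, 1982, 553–566.
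6. J. M. Lindsay and K. B. Sinha, *A quantum stochastic Lie–Trotter product formula*, Indian J. Pure Appl. Math. 41 (2010), 313–325.
7. B. Das, D. Goswami and K. B. Sinha, *A homomorphism theorem and a Trotter product formula for quantum stochastic flows with unbounded coefficients*, Comm. Math. Phys. 330 (2014), 435–467.
8. L. Bouten and R. van Handel, *Discrete approximation of quantum stochastic models*, J. Math. Phys. 49 (2008), 102109.
9. L. Bouten and J. Gough, *Discretisation of quantum feedback networks for implementation on a quantum computer*, arXiv:2608.16608.
10. E. M. Ouhabaz, *Analysis of Heat Equations on Domains*, Princeton University Press, 2005.
11. R. Dautray and J.-L. Lions, *Mathematical Analysis and Numerical Methods for Science and Technology*, vol. 5, Springer, 1992.
12. A. M. Chebotarev and F. Fagnola, *Sufficient conditions for conservativity of minimal quantum dynamical semigroups*, J. Funct. Anal. 153 (1998), 382–404.
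13. R. Temam, *Sur la stabilité et la convergence de la méthode des pas fractionnaires*, Ann. Mat. Pura Appl. 79 (1968), 191–379.
14. W. Arendt and A. F. M. ter Elst, *Sectorial forms and degenerate differential operators*, J. Operator Theory 67 (2012), 33–72.
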